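\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Transient dynamics of noiseless sequence processing neural networks on polynomial time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The transient dynamics of a sequential associative memory with $\alpha N$ binary patterns is studied for a number of steps that grows as a power of the number $N$ of neurons. The macroscopic state equations of this model were obtained by the path-integral method, in which $N$ tends to infinity at a fixed time. We prove that they hold for $N^{1/3}/\ln^3N$ steps, with explicit errors. The result is uniform in the temperature and includes zero temperature, where the update is deterministic and discontinuous. During this time the crosstalk noise remains Gaussian, whether or not retrieval succeeds. The proof compares the probability of a whole trajectory for binary patterns with that for Gaussian patterns. It follows that a noiseless network storing sequences of up to this length recalls all of them from beginning to end if $\alpha<\alpha_c\approx0.269$, and none if $\alpha>\alpha_c$. The separatrix of the noiseless network is the curve of constant signal-to-noise ratio through the unstable stationary state.
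\end{abstract}

\maketitle

\section{Introduction}

Methods of statistical mechanics are in common use for problems of information processing, such as associative memory, error correction and high-dimensional inference. In many of these problems the processing is an iteration that applies the same random matrix again and again. Its outcome is then decided by the transient dynamics of a disordered system.

Theories of such dynamics usually let the size $N$ tend to infinity first, and so describe a fixed number of steps. For the autoassociative memory \cite{Hopfield} even this is difficult. The path-integral solution \cite{Gardner} quickly becomes intractable, and the Gaussian assumption of the statistical neurodynamics \cite{AmariMaginu} breaks down when retrieval fails \cite{NishimoriOzeki}. The sequential associative memory is simpler in this respect. For it, however, a fixed number of steps is a serious restriction, because the time needed to recall a sequence is the length of the sequence.

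Amari \cite{Amari} derived macroscopic state equations for the noiseless sequential model from the Gaussian assumption. D\"uring et al.\ \cite{During} solved the model by the path-integral method and found the storage capacity $\alpha_c\approx0.269$. They pointed out that their theory is confined to finite time scales. Kawamura and Okada \cite{KO} reduced this solution to a recurrence relation for the transient, and showed that it coincides with the statistical neurodynamics at every temperature. The same method gives a capacity that approaches $0.269$ for a network storing many cycles of increasing length \cite{Mimura}, and it has recently been applied to dense sequence memories \cite{Mishima}. These are saddle-point calculations at fixed time.

Rigorous results for growing times come from the theory of iterative algorithms. For Gaussian matrices, the conditioning method \cite{Bolthausen,BM} has been extended to $N/\mathrm{polylog}\,N$ steps in certain inference problems \cite{LiWei}. Much less is known for matrices with binary entries. Han \cite{Han} proved universality for smooth Lipschitz iterations over a polylogarithmic number of steps, and Jones and Pesenti \cite{JonesPesenti} reached a power of $N$ for a linear iteration. The noiseless network is neither smooth nor linear. A change $\epsilon$ of the local fields typically flips a fraction $\epsilon$ of the neurons, and so produces a change $\sqrt\epsilon$ at the next step. One cannot therefore compare two trajectories for long, and there is no thermal noise over which to average.

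In this paper, we prove that the equations of Kawamura and Okada hold for the binary patterns of the original model during $N^{1/3}/\ln^3N$ steps, at every temperature including zero. We compare probabilities of trajectories instead of the trajectories themselves. A change of measure was used in this spirit by Dembo et al.\ \cite{Dembo}, for Langevin dynamics on a fixed time interval. Here the change of measure rests on a pointwise bound for the density of a projection of the patterns. Its proof combines an exponential tilt with the Fourier and Brascamp--Lieb argument of Refs.~\cite{Ball,RV}. One-dimensional bounds of this type were studied by Bobkov and G\"otze \cite{BobkovGotze}.

The second section defines the model. The third section recalls the macroscopic state equations and states the main theorem. In the fourth section we analyze an auxiliary network in which most patterns are Gaussian, and in the fifth section we transfer the result to binary patterns. The sixth section gives the storage capacity and the separatrix. Two technical estimates are proved in the appendices.

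\section{Sequence Processing Neural Network}

The network has $N$ neurons $\sigma_i(s)=\pm1$ and stores $p=\alpha N$ patterns $\xi^0,\dots,\xi^{p-1}$, whose components are independent and equal to $\pm1$ with probability $1/2$. The loading rate $\alpha>0$ is fixed. A permutation $\mu\mapsto\mu^+$ of the labels specifies which pattern follows which, and the couplings are
\begin{equation}
 J_{ij}=\frac1N\sum_{\mu}\xi_i^{\mu^+}\xi_j^{\mu}.
\end{equation}
A permutation with one cycle gives the model of Refs.~\cite{During,KO}. One with many cycles of equal length gives that of Ref.~\cite{Mimura}. The neurons are updated in parallel, without thresholds:
\begin{equation}
 \sigma_i(s+1)=\sgn[h_i(s)+T\chi_i(s)],\qquad h_i(s)=\sum_jJ_{ij}\sigma_j(s).
\end{equation}
The $\chi_i(s)$ are independent, with distribution function $\frac12(1+\tanh\chi)$. For $T=1/\beta>0$ this is the usual stochastic rule. For $T=0$ it is deterministic, and any convention may be used for $\sgn0$. The initial state may depend on $\xi^0$, but it is independent of the other patterns and of $\chi$.

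We follow the network for $n$ steps and assume that every cycle of the permutation is longer than $n$. The patterns are numbered so that $s^+=s+1$ for $0\le s<n$.

Let $\Xi$ be the $N\times p$ matrix of patterns, $\eps_\mu$ the coordinate vectors of $\mathbb R^p$, and $S\eps_\mu=\eps_{\mu^+}$. We put $x_s=\sigma(s)/\sqrt N$ and separate the overlap $m_s$ with the condensed pattern $\xi^s$ from the other overlaps:
\begin{equation}
 N^{-1/2}\Xi^Tx_s=m_s\eps_s+u_s,\qquad (u_s)_s=0,\qquad v_s=Su_s .
 \label{eq:overlaps}
\end{equation}
The local field is the sum of a signal and the crosstalk noise $z_s$,
\begin{equation}
 h(s)=m_s\xi^{s+1}+z_s,\qquad z_s=\Xi v_s .
 \label{eq:field}
\end{equation}
The remaining order parameters are
\begin{equation}
 C(s,t)=x_s\cdot x_t,\qquad R(s,t)=v_s\cdot v_t,\qquad R_s=R(s,s).
\end{equation}
These are random variables, and no average is taken. Our $R$ corresponds to $\alpha R$ in Ref.~\cite{KO}.

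We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. A set as a subscript selects rows. The letter $K$ denotes constants that depend only on $\alpha$ and may change from line to line.

\section{Macroscopic State Equations}

With $Dz=e^{-z^2/2}dz/\sqrt{2\pi}$, define
\begin{equation}
 \Psi(m,R)=\int Dz\,\tanh\beta(m+z\sqrt R),\qquad U(m,R)=\partial_m\Psi(m,R),
\end{equation}
where $\tanh\beta(\cdot)$ means $\sgn(\cdot)$ at $T=0$. The function $\Psi$ is odd in $m$. It is the convolution of a Gaussian density with a function bounded by 1. Hence its derivatives of any fixed order are bounded for $R\ge\alpha/2$, uniformly in $T$, and
\begin{equation}
 0\le U(m,R)\le\sqrt{2/(\pi R)} .
 \label{eq:Ubound}
\end{equation}

In the solution of Kawamura and Okada \cite{KO} at zero threshold, the crosstalk noise is Gaussian with variance $R_s$, different times are uncorrelated, and $R_0=\alpha$. The pair $(m_s,R_s)$ evolves by the map
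\begin{equation}
 \Phi(m,R)=\bigl(\Psi(m,R),\ \alpha+U(m,R)^2R\bigr).
 \label{eq:map}
\end{equation}

Our main result makes each of these statements quantitative. Let $d(z,R)$ be the Wasserstein-1 distance between the empirical distribution of the components of $z$ and the centered normal distribution of variance $R$.

\begin{theorem}\label{thm:main}
There are positive constants $\delta_0,K_0,N_0$, depending only on $\alpha$, with the following property. Let $N\ge N_0$, $T\ge0$, $n\ge\ln^2N$ and
\begin{equation}
 n^{3/4}N^{-1/4}\ln^{3/2}N\le\delta\le\delta_0 .
 \label{eq:range}
\end{equation}
Then, with probability at least $1-e^{-N\delta^2}$,
\begin{align}
 (R_0-\alpha)^2+\sum_{s<n}\bigl|(m_{s+1},R_{s+1})-\Phi(m_s,R_s)\bigr|^2&\le K_0^2\delta^2,
 \label{eq:A}\\
 \sum_{s,t\le n,\ s\ne t}\bigl[C(s,t)^2+R(s,t)^2\bigr]&\le K_0^2\delta^2,
 \label{eq:B}\\
 \max_{s<n}d(z_s,R_s)&\le K_0\delta .
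 \label{eq:C}
\end{align}
\end{theorem}

For $n\le N^{1/3}/\ln^3N$ one may take $\delta=\ln^{-3/4}N$, and for $n\le N^{1/3-\epsilon}$ the error is a negative power of $N$. Note that (\ref{eq:A}) bounds the sum of the squared errors over all steps. No assumption is made on the success of retrieval.

\section{Dynamic Treatment of Gaussian Patterns}

From now on $\delta_0$ is small and $N_0$ is large. We use the parameters
\begin{equation}
 B=N\delta^2,\qquad \eta=\sqrt{n/N}\,\ln N,\qquad w=\eta\ln N,\qquad k=\lceil B/n\rceil .
\end{equation}
The assumptions on $n$ and $\delta$ give
\begin{equation}
 n\eta^2\le nw\le\frac{\delta^2}{\ln N},\qquad nk\le2B,\qquad n=o(k),\qquad n^2+k\ln p=o(B).
 \label{eq:par}
\end{equation}

\subsection{Auxiliary network}

Let $Y$ be an $N\times p$ matrix whose columns $0,\dots,n$ are $\xi^0,\dots,\xi^n$. The \emph{auxiliary network} is defined by (\ref{eq:overlaps}) and (\ref{eq:field}) with $Y$ in place of $\Xi$, and with one change in the update. A site is \emph{undecided} at time $s$ if $|h_i(s)+T\chi_i(s)|\le w$, and its next state is then chosen by an independent fair coin. In this section all symbols refer to the auxiliary network.

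Let $X$ and $V$ be the matrices with columns $x_s$ and $v_s$. For a constant $\Lambda$ we consider three conditions:
\begin{itemize}
\item[(T1)] inequalities (\ref{eq:A})--(\ref{eq:C}) hold with $\Lambda$ in place of $K_0$;
\item[(T2)] $\|V_M\|_F\le\Lambda\delta$ for every set $M$ of at most $2k$ labels;
\item[(T3)] the total number of undecided sites is at most $B$.
\end{itemize}
The network computes $x_0,v_0,z_0,x_1,\dots,x_n,v_n$ in this order, and we call each of these computations a \emph{stage}. The stage $x_s$ determines $m_s$ and $C(s,t)$ for $t\le s$. The stage $v_s$ determines $R(s,t)$ for $t\le s$, and the stage $z_s$ determines the undecided sites. The network \emph{fails} at the first stage at which one of the conditions, restricted to the quantities determined so far, is violated.

\begin{proposition}\label{prop:gauss}
There is $\Lambda=\Lambda(\alpha)$ with the following property. Let $M_0\supset\{0,\dots,n\}$ be a fixed set of at most $2k$ labels. Suppose that the entries of $Y$ are independent, equal to $\xi_i^\mu$ plus an $N(0,\eta^2)$ variable for $\mu\in M_0$ with $\mu>n$, and $N(0,1+\eta^2)$ for $\mu\notin M_0$. Then the auxiliary network fails with probability at most $e^{-4B}$.
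\end{proposition}

The rest of this section proves the proposition. We let the network run up to time $n$ whether or not it fails.

\subsection{Conditioning on the past}

Put $A=Y/\sqrt N$. Let $e_0,\dots,e_n$ be the Gram--Schmidt basis of $x_0,\dots,x_n$, and let $P_s$ project onto the span of $e_0,\dots,e_s$. Let $f_0,\dots,f_{n-1}$ be obtained by Gram--Schmidt from $v_0,\dots,v_{n-1}$, starting from the vectors $\eps_\mu$, $\mu\in M_0$. Let $Q_s$ project onto the span of these $\eps_\mu$ and $f_0,\dots,f_s$, for $s\ge-1$. If a vector depends linearly on its predecessors, a new orthogonal unit vector is chosen by a fixed rule. The new information obtained at each multiplication by $A^T$ or $A$ is
\begin{equation}
 \gamma_s=(I-Q_{s-1})A^Te_s,\qquad a_s=(I-P_s)Af_s .
\end{equation}
We collect these vectors in the matrices
\begin{equation}
 E=[e_s],\qquad \Gamma=[\gamma_s],\qquad F=[\eps_\mu,\,f_s],\qquad Z=[A\eps_\mu,\,a_s],
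\end{equation}
where $\mu\in M_0$. Evaluation on the basis vectors shows that
\begin{equation}
 A^Tx=\Gamma E^Tx+FZ^Tx,\qquad Av=E\Gamma^Tv+ZF^Tv
 \label{eq:rep}
\end{equation}
for $x$ in the range of $E$ and $v$ in the range of $F$.

We use the Gaussian conditioning lemma \cite{Bolthausen,BM}, in a form close to that of Ref.~\cite{Lu}. It states that, after any number of adaptively chosen linear measurements of a matrix with i.i.d.\ Gaussian entries, the component orthogonal to the measurements still has its original distribution. Consequently
\begin{equation}
 \gamma_s=\sqrt{\frac{1+\eta^2}N}\,(I-Q_{s-1})g_s,\qquad
 a_s=\sqrt{\frac{1+\eta^2}N}\,(I-P_s)g'_s,
\end{equation}
where $g_s\in\mathbb R^p$ and $g'_s\in\mathbb R^N$ are standard Gaussian vectors, each independent of everything that precedes it. The components $Q_{s-1}g_s$ and $P_sg'_s$ are projections of dummy Gaussian vectors that are independent of the network.

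Put $q_s=F^TQ_{s-1}v_s$, $b_s=|q_s|$ and $c_s=|\Gamma^Tv_s|$. By (\ref{eq:rep}), the crosstalk noise splits into a part known from the past and a new Gaussian part:
\begin{equation}
\begin{gathered}
 z_s=\sqrt N\,y_s+\rho_s(I-P_s)g'_s,\\
 y_s=Zq_s+E\Gamma^Tv_s,\qquad \rho_s^2=(1+\eta^2)(R_s-b_s^2).
\end{gathered}
 \label{eq:split}
\end{equation}
Let $\mathcal F_s$ contain everything that precedes $g'_s$ and $\chi(s)$. The quantities $m_s$, $y_s$ and $\rho_s$ are $\mathcal F_s$-measurable, because $\gamma_t\cdot v_s=0$ for $t>s$. Define
\begin{equation}
 h^\circ(s)=m_s\xi^{s+1}+\sqrt N\,y_s+\rho_sg'_s,\qquad
 x^\circ_{s+1}=N^{-1/2}\sgn[h^\circ(s)+T\chi(s)].
\end{equation}
Given $\mathcal F_s$, the components of $x^\circ_{s+1}$ are independent. Let $\bar x_{s+1}=\E[x^\circ_{s+1}|\mathcal F_s]$. For $\rho_s>0$, integration by parts gives the second of the two identities
\begin{align}
 \sqrt N\,\bar x_{s+1,i}&=\Psi\bigl(m_s\xi_i^{s+1}+\sqrt Ny_{s,i},\,\rho_s^2\bigr),
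 \label{eq:mean}\\
 \sqrt N\,\E[g'_{s,i}x^\circ_{s+1,i}|\mathcal F_s]&=\rho_s\,U\bigl(m_s\xi_i^{s+1}+\sqrt Ny_{s,i},\,\rho_s^2\bigr).
 \label{eq:stein}
\end{align}
Let $\Pi_s$ project onto the span of $x_0,\dots,x_s$, the $A\eps_\mu$ with $\mu\in M_0$, and $a_0,\dots,a_{s-1}$. Put $\omega_s=\Pi_s(x^\circ_{s+1}-\bar x_{s+1})$, and let $\omega'_s$ be the deviation of $g'_s\cdot x^\circ_{s+1}/\sqrt N$ from its conditional mean.

The following estimates are proved in Appendix~\ref{ap:conc}.

\begin{lemma}\label{lem:conc}
With probability at least $1-e^{-5B}$, all of the following hold.
\begin{itemize}
\item[(G1)] The norms $\|\Gamma^T\Gamma-\alpha I\|_F$, $\|\Gamma^TS^j\Gamma\|_F$ for $1\le j\le n$, and $\|\Gamma_M\|_F$ for $|M|\le2k$ are at most $K\delta$.
\item[(G2)] $\|Z^TZ-I\|\le K\delta$, and the columns of $Z^TZ-I$ that belong to the patterns $0,\dots,n$ have total Frobenius norm at most $K\delta$. Moreover, $\|Z_{\mathcal I}\|\le K\delta^{1/5}$ for every set $\mathcal I$ of at most $4\sqrt\delta N$ sites.
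\item[(G3)] $\sum_s\bigl(|\omega_s|^2+\omega_s'^2+|a_s-g'_s/\sqrt N|^2+|P_sg'_s|^2/N\bigr)+\sum_{\mu\in M_0\setminus\{0\}}(A\eps_\mu\cdot x_0)^2\le K\delta^2$.
\item[(G4)] $d(g'_s,1)\le K\delta$ for all $s$.
\item[(G5)] At most $B$ pairs $(s,i)$ satisfy both $\rho_s^2\ge\alpha/2$ and $|h_i^\circ(s)+T\chi_i(s)|\le2w$.
\end{itemize}
\end{lemma}

We need one more event:
\begin{itemize}
\item[(G6)] $\max_i|(P_sg'_s)_i|\le3\,[\max_i(P_s)_{ii}\ln N]^{1/2}$ for all $s$.
\end{itemize}
It concerns only the dummy vectors. By a union bound, its conditional probability given the whole history of the network is at least $1/2$. We show below that (G1)--(G6) exclude failure. It follows that
\[
 \Prob[\text{failure}]\le2\Prob[\text{failure and (G6)}]\le2e^{-5B},
\]
which proves Proposition~\ref{prop:gauss}.

\subsection{Transient dynamics}

Assume (G1)--(G6). Write $\Psi_s=\Psi(m_s,\rho_s^2)$ and $U_s=U(m_s,\rho_s^2)$, and let all terms containing $U_{-1}$ be zero. We define the remainders $\zeta_s$ and $\Delta_s$ by
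\begin{equation}
 u_s=\Gamma E^Tx_s+U_{s-1}v_{s-1}+\zeta_s,\qquad
 R_s=\alpha+U_{s-1}^2R_{s-1}+\Delta_s .
 \label{eq:zeta}
\end{equation}
By (\ref{eq:rep}),
\begin{equation}
 \zeta_s=FZ^Tx_s-m_s\eps_s-U_{s-1}v_{s-1}.
 \label{eq:zeta2}
\end{equation}
Since $a_t\cdot x_s=0$ for $t\ge s$, this vector lies in the range of $Q_{s-1}$. The total error before time $\tau$ is
\begin{equation}
 \mathcal E_\tau^2=\sum_{s<\tau}\bigl(|\zeta_s|^2+b_s^2+\Delta_s^2\bigr)
 +\sum_{s,t<\tau,\ s\ne t}\bigl[C(s,t)^2+R(s,t)^2\bigr].
\end{equation}

We show that $\mathcal E_\tau\le K_1\delta$ with $\tau\le n$ implies $\mathcal E_{\tau+1}\le K\delta$, where \emph{$K$ does not depend on $K_1$}, provided that $\delta_0$ is small enough in terms of $K_1$. Since $\mathcal E_0=0$, a large $K_1$ then closes the induction.

A family of numbers or vectors indexed by one or two times is called \emph{negligible} if the root of the sum of its squared norms is at most $K\delta$. We write $\simeq$ for equality up to a negligible family. A bound $KK_1^2\delta^2$ or $KK_1\delta^{6/5}$ is sufficient for this. The hypothesis gives $\|X\|\le3$ for the columns $s\le\tau$.

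\emph{Step 1: decay of the response.} For $s<\tau$ we have $R_s\ge\alpha-K_1\delta$ and $b_s\le K_1\delta$. Hence $\rho_s^2\ge\alpha/2$, and (\ref{eq:Ubound}) gives $U_s^2R_s\le2/3$. In particular $R_s\le\alpha+1$. For $s+1<\tau$,
\begin{equation}
 (1+\alpha)U_s^2\frac{R_s}{R_{s+1}}
 \le\frac{(1+\alpha)U_s^2R_s}{5\alpha/6+U_s^2R_s}
 \le\frac{1+\alpha}{1+5\alpha/4}=:\lambda^2<1 .
\end{equation}
The ratios $R_s/R_{s+1}$ telescope, and $U_{\tau-1}\le K$. Therefore
\begin{equation}
 \prod_{j=t}^{s}\sqrt{1+\alpha}\,U_j\le K\lambda^{s-t+1},\qquad 0\le t\le s<\tau .
 \label{eq:decay}
\end{equation}

\emph{Step 2: absence of self-interaction.} Iteration of (\ref{eq:zeta}) gives, for $s\le\tau$,
\begin{equation}
 v_s=\sum_{j=0}^s\kappa_{s,j}\,S^{j+1}\bigl(\Gamma E^Tx_{s-j}+\zeta_{s-j}\bigr),\qquad
 \kappa_{s,j}=U_{s-1}\cdots U_{s-j}\le K\lambda^j .
 \label{eq:unroll}
\end{equation}
Replacing the columns $H_s$ of a matrix by $\kappa_{s,j}H_{s-j}$ multiplies its Frobenius and operator norms by at most $K\lambda^j$. The terms with $j>n/3$ therefore contribute at most $K\lambda^{n/3}\sqrt n\le\delta$ in Frobenius norm, because $n\ge\ln^2N$.

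For $V$ restricted to the times $s<\tau'$, with $\tau'\in\{\tau,\tau+1\}$, (G1) now yields
\begin{equation}
 \|V_M\|_F+\|\Gamma^TS^lV\|_F\le K\delta+K\Bigl(\sum_{s<\tau'}|\zeta_s|^2\Bigr)^{1/2}
 \label{eq:sparse}
\end{equation}
for $|M|\le2k$ and $0\le l\le n/3+1$.

Take $\tau'=\tau$, so that the right side is at most $KK_1\delta$. Then the Gram matrix of $v_0,\dots,v_{\tau-1}$ is at least $\frac\alpha2I$ even after the rows in $M_0$ are deleted. Every unit vector in the range of $Q_{\tau-1}$ is therefore the sum of a vector supported on $M_0$ and a combination of these $v_s$, where the vector and the coefficients have norm at most $K$. By (G1) and (\ref{eq:sparse}),
\[
 \|\Gamma^TS^lQ_{\tau-1}\|\le KK_1\delta,\qquad 0\le l\le n/3+1 .
\]
We multiply (\ref{eq:unroll}) by $\Gamma^T$ once more and use that $\zeta_s$ lies in the range of $Q_{\tau-1}$. This gives
\begin{equation}
 \Bigl(\sum_{s<\tau}c_s^2\Bigr)^{1/2}\le K\delta+KK_1^2\delta^2 ,
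 \label{eq:c}
\end{equation}
so $c_s$ is negligible for $s<\tau$.

\emph{Step 3: linear response.} Let $s<\tau$. Since $\Psi$ is odd, for $\xi=\pm1$ we have
\[
 \Psi(m_s\xi+t,\rho_s^2)=\xi\Psi_s+U_st+r(t),
\]
where $r$ is $K$-Lipschitz and $|r(t)|\le K\min(t^2,|t|)$. We apply this to (\ref{eq:mean}). The part $E\Gamma^Tv_s$ of $y_s$ changes the remainder of $\bar x_{s+1}$ by at most $Kc_s$.

The other part satisfies $|Zq_s|\le2b_s\le2\sqrt\delta$. Thus $\sqrt N|(Zq_s)_i|$ exceeds $\delta^{1/4}$ on at most $4\sqrt\delta N$ sites. On these sites we use $|r(t)|\le K|t|$ and (G2), and on the others $|r(t)|\le K\delta^{1/4}|t|$. The remainder has norm at most $K(\delta^{1/5}b_s+c_s)$, and so
\[
 \bar x_{s+1}\simeq\Psi_sA\eps_{s+1}+U_sy_s .
\]

Next we compare $x_{s+1}$ with $x^\circ_{s+1}$. The Gram matrix of $x_0,\dots,x_s$ is at least $\frac12I$, and all entries of $X$ are $\pm N^{-1/2}$. Hence $(P_s)_{ii}\le2(n+1)/N$, and (G6) gives $|h_i(s)-h^\circ_i(s)|\le w$. Every undecided site, and every site where $x_{s+1}$ and $x^\circ_{s+1}$ differ, is thus counted in (G5). It follows that $x_{s+1}\simeq x^\circ_{s+1}$. With (G3) we obtain
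\begin{equation}
 \Pi_sx_{s+1}\simeq\Pi_s\bigl(\Psi_sA\eps_{s+1}+U_sy_s\bigr).
 \label{eq:response}
\end{equation}

We can now evaluate $Z^Tx_{s+1}$. By (\ref{eq:response}), (G2) and (\ref{eq:c}), its components along $A\eps_\mu$ and $a_0,\dots,a_{s-1}$ form the vector $\Psi_sF^T\eps_{s+1}+U_sq_s$, up to a negligible error. Its components along $a_t$ vanish for $t>s$. For the component along $a_s$ we use (G3) and expand (\ref{eq:stein}) to second order. As $\partial_mU$ is odd in $m$,
\[
 a_s\cdot x_{s+1}\simeq\rho_sU_s+O\bigl(|A\eps_{s+1}\cdot y_s|+|y_s|^2\bigr).
\]
Here $|y_s|^2\le K(b_s^2+c_s^2)$ is negligible. Also $A\eps_{s+1}\cdot y_s\simeq(v_s)_{s+1}$ by (G2), and $(v_s)_{s+1}=(u_s)_s=0$. Finally $\rho_s\simeq f_s\cdot v_s$ by (\ref{eq:par}). Since $Fq_s+(f_s\cdot v_s)f_s=v_s$, these results combine to
\begin{equation}
 FZ^Tx_{s+1}\simeq\Psi_s\eps_{s+1}+U_sv_s .
 \label{eq:onsager}
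\end{equation}
The coordinate $s+1$ of this relation reads
\begin{equation}
 m_{s+1}\simeq\Psi_s .
 \label{eq:m}
\end{equation}
By (\ref{eq:zeta2}), $\zeta_{s+1}$ is then negligible, and $\zeta_0$ is negligible by (G3). Inequality (\ref{eq:sparse}) with $\tau'=\tau+1$ and the expansion (\ref{eq:unroll}) now give
\begin{equation}
 \|V_M\|_F\le K\delta\quad(|M|\le2k),\qquad \|V\|\le K
 \label{eq:sparse2}
\end{equation}
for the columns $s\le\tau$.

\emph{Step 4: recurrence relation for the covariance.} We insert (\ref{eq:zeta}) into $R(s,t)=u_s\cdot u_t$. The terms containing $\zeta$ are negligible because $\Gamma$, $X$ and $V$ have bounded operator norms. The cross terms are negligible by (\ref{eq:c}). With (G1) we find
\begin{equation}
 R(s,t)\simeq\alpha C(s,t)+U_{s-1}U_{t-1}R(s-1,t-1),\qquad s,t\le\tau .
 \label{eq:R}
\end{equation}
This is the recurrence relation of Ref.~\cite{KO}, now with a bound on its error. Its diagonal shows that $\Delta_s$ is negligible.

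For $t\le s<\tau$, the scalar product of (\ref{eq:response}) with $x_t$ is
\[
 C(s+1,t)\simeq\Psi_s\,(u_t)_{s+1}+U_s\,x_t\cdot y_s .
\]
By (\ref{eq:split}), $x_t\cdot y_s=x_t\cdot Av_s=u_t\cdot v_s+m_t(v_s)_t$. The families $(u_t)_{s+1}$ and $(v_s)_t$ are negligible by (\ref{eq:sparse2}). Moreover $u_t\cdot v_s\simeq U_{t-1}R(s,t-1)$ by (\ref{eq:zeta}) and (\ref{eq:c}). After shifting $s$, we have for $t<s\le\tau$
\begin{align}
 C(s,t)&\simeq U_{s-1}U_{t-1}R(s-1,t-1),\label{eq:Coff}\\
 R(s,t)&\simeq(1+\alpha)U_{s-1}U_{t-1}R(s-1,t-1).\label{eq:Roff}
\end{align}
We iterate (\ref{eq:Roff}) down to $t=0$. By (\ref{eq:decay}), an error made $j$ steps earlier has weight at most $K\lambda^{2j}$. Hence the off-diagonal part of $R$ is negligible, and by (\ref{eq:Coff}) so is that of $C$.

\emph{Step 5: end of the induction.} The lower bound on the Gram matrix in Step 2 gives, for $s\le\tau$,
\[
 b_s^2\le|(v_s)_{M_0}|^2+\frac2\alpha\sum_{t<s}\bigl[R(s,t)-(v_s)_{M_0}\cdot(v_t)_{M_0}\bigr]^2 .
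\]
So $b_s$ is negligible by (\ref{eq:sparse2}) and Step 4. This proves $\mathcal E_{\tau+1}\le K\delta$, and therefore all the estimates above hold with $\tau=n$.

It remains to check the three conditions. Since $\rho_s^2\simeq R_s$, we may replace $\rho_s^2$ by $R_s$ in $\Psi_s$ and $U_s$. Then (\ref{eq:m}) and the bound on $\Delta_s$ give (\ref{eq:A}), and Step 4 gives (\ref{eq:B}). By (\ref{eq:split}) and (G3), $|z_s-\rho_sg'_s|\le K\delta\sqrt N$, which together with (G4) gives (\ref{eq:C}). Condition (T2) is (\ref{eq:sparse2}), and (T3) was shown in Step 3. All constants depend only on $\alpha$, so we can fix $\Lambda(\alpha)$. This completes the proof of Proposition~\ref{prop:gauss}.

\section{Binary Patterns}

\subsection{Smoothed patterns}

Let $H$ be an $N\times p$ matrix that vanishes in the columns $0,\dots,n$ and has independent standard Gaussian entries elsewhere. We first consider the auxiliary network with $Y=\Xi+\eta H$. The comparison with Gaussian patterns uses the following bound, which is proved in Appendix~\ref{ap:density}.

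\begin{lemma}\label{lem:density}
Let $y$ be a random vector with independent components, each the sum of an unbiased sign and an independent $N(0,\eta^2)$ variable. Let $\Pi$ be an orthogonal projection of rank $r$ whose diagonal entries are at most $\ell\le1/2$. If $8\ell\ln(1/\ell)\le\eta^2\le1$, then the density of $\Pi y$ on the range of $\Pi$ is everywhere at most $e^{K\ell r}$ times the density of $N(0,(1+\eta^2)I_r)$. Here $K$ is an absolute constant.
\end{lemma}

Suppose that the network fails. Call $x_s$ \emph{used} if $Y^Tx_s$ has been computed up to and including the stage of failure, and define the used $v_s$ in the same way through $Yv_s$. The used vectors all come from earlier stages, so they satisfy (T1) and (T2). Let $M_0$ consist of the labels $0,\dots,n$ and those of the $k$ rows of largest norm in the matrix of used $v_s$, with ties broken by a fixed rule. There are at most $p^k\le e^{B/2}$ possible sets $M_0$.

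Fix such a set and a stage. Let $\mathcal A$ be the event that the network fails at this stage with this $M_0$. Let $Y'$ consist of the columns of $Y$ outside $M_0$. Let $P$ project onto the span of the used $x_s$, and let $Q$ project onto the span of the used $v_s$ with the rows in $M_0$ deleted. Up to this stage the network sees $Y'$ only through the orthogonal projection
\begin{equation}
 \Pi Y'=PY'+(I-P)Y'Q ,
\end{equation}
whose rank is at most $(n+1)(N+p)$.

On $\mathcal A$, the Gram matrix of the used $x_s$ is at least $\frac12I$, so $P_{ii}\le2(n+1)/N$. The Gram matrix of the truncated $v_s$ is at least $\frac\alpha2I$. By (T2), each of the remaining rows has squared norm at most $\Lambda^2\delta^2/k\le\Lambda^2n/N$. Hence $Q_{\mu\mu}\le2\Lambda^2n/(\alpha N)$. The diagonal entries of $\Pi$ are therefore at most
\[
 P_{ii}+Q_{\mu\mu}\le\ell:=Kn/N ,
\]
and our choice of $\eta$ satisfies the condition of Lemma~\ref{lem:density}.

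Let $D(Y')$ be the density of the smoothed binary distribution of $Y'$ relative to the Gaussian one. Let $\E_G$ and $\Prob_G$ refer to the model of Proposition~\ref{prop:gauss} with the set $M_0$. Then $\Prob[\mathcal A]=\E_G[1_{\mathcal A}D]$. Under $\Prob_G$, given the history up to the chosen stage, $(I-\Pi)Y'$ has its original Gaussian distribution. The conditional mean of $D$ is thus the ratio of the two marginal densities for the projection $\Pi$, regarded as fixed, at the observed value $\Pi Y'$. By Lemma~\ref{lem:density},
\begin{equation}
 \Prob[\mathcal A]\le e^{Kn^2}\Prob_G[\mathcal A].
\end{equation}
For a given $M_0$, the events belonging to different stages are disjoint. We sum over the stages and over $M_0$, and use (\ref{eq:par}):
\begin{equation}
 \Prob[\text{failure for }Y=\Xi+\eta H]\le e^{B/2}\,e^{Kn^2}\,e^{-4B}\le e^{-3B}.
 \label{eq:smoothed}
\end{equation}

\subsection{Original network}

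Now $x_s,v_s,z_s$ refer again to the original network, whose trajectory is independent of $H$. We may assume $\|\Xi\|\le K\sqrt N$, which has probability at least $1-e^{-N}$ \cite{Vershynin}. In particular $|v_s|\le K$.

Let $\tilde v_s$ and $\tilde z_s$ be computed from the \emph{original} states $x_s$ with $Y=\Xi+\eta H$ in place of $\Xi$. The overlaps $m_s$ do not change, and
\begin{align}
 \tilde v_s-v_s&=\frac{\eta}{\sqrt N}SH^Tx_s,\\
 \tilde z_s-z_s&=\eta Hv_s+\frac\eta{\sqrt N}\Xi SH^Tx_s+\frac{\eta^2}{\sqrt N}HSH^Tx_s .
 \label{eq:dz}
\end{align}
Condition on the patterns, the initial state and $\chi$. Each component of the first two terms in (\ref{eq:dz}) is a centered Gaussian variable of variance at most $K\eta^2$.

In component $i$ of the third term, we separate the contribution of row $i$ of $H$ to $H^Tx_s$. It gives at most $\eta^2|H_{i\cdot}|^2/N$. Given the other rows, the rest is a centered Gaussian variable of variance at most $\eta^4(\|H\|+|H_{i\cdot}|)^2/N$. Since $\|H\|\le K\sqrt N$ with high probability, a union bound shows that
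\begin{equation}
 |\tilde v_s-v_s|\le K\eta,\qquad
 \max_i|\tilde z_{s,i}-z_{s,i}|\le K\eta\sqrt{\ln N}\le w
 \label{eq:close}
\end{equation}
for all $s$, with conditional probability at least $1/2$.

Suppose that (\ref{eq:close}) holds and that the sequence $x_s,\tilde v_s,\tilde z_s$ satisfies (T1)--(T3). Then $\|\tilde V\|\le K$ and $\|\tilde V-V\|_F\le K\eta\sqrt n\le K\delta$, so the matrix $R$ changes by at most $K\delta$ in Frobenius norm. Together with $w\le\delta$, this shows that the original network satisfies (\ref{eq:A})--(\ref{eq:C}) with a constant $K_0(\alpha)$.

Suppose instead that (\ref{eq:close}) holds and that the original network violates one of these inequalities. Then the sequence $x_s,\tilde v_s,\tilde z_s$ violates (T1)--(T3) at some first stage. At most $B$ sites are undecided before that stage. At all other sites, (\ref{eq:close}) shows that the auxiliary rule and the original rule give the same state. With probability at least $2^{-B}$, the coins reproduce the original states at the undecided sites as well. The auxiliary network then follows the original trajectory up to that stage, and it fails. By (\ref{eq:smoothed}),
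\begin{equation}
 \Prob[\text{(\ref{eq:A})--(\ref{eq:C}) do not all hold}]\le e^{-N}+2^{B+1}e^{-3B}\le e^{-B}.
\end{equation}
This proves Theorem~\ref{thm:main}.

\section{Retrieval Process}

Theorem~\ref{thm:main} controls each step of the dynamics. We now compare the whole trajectory with the orbit $(\bar m_s,\bar R_s)$ of $\Phi$ that starts from $(\bar m_0,\alpha)$.

Suppose that this orbit converges to a fixed point at which the Jacobian of $\Phi$ has spectral radius less than 1, and that $|m_0-\bar m_0|\le\delta$. In a suitable norm, $\Phi$ is a strict contraction on a ball around the fixed point. The orbit enters the concentric ball of half the radius after a number of steps that does not depend on $N$. Up to that time the errors in (\ref{eq:A}) are amplified by a bounded factor, and afterwards they are summed by a geometric series. For small $\delta$ we obtain
\begin{equation}
 \max_{s\le n}\bigl|(m_s,R_s)-(\bar m_s,\bar R_s)\bigr|\le K'\delta ,
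 \label{eq:track}
\end{equation}
where $K'$ depends only on $\alpha$, $T$ and $\bar m_0$.

At $T=0$ the stability assumption can be checked completely. The map depends only on the signal-to-noise ratio $\nu=m/\sqrt R$:
\begin{equation}
 \Phi(m,R)=\Bigl(\erf\frac\nu{\sqrt2},\ \alpha+\frac2\pi e^{-\nu^2}\Bigr),\qquad
 \nu\mapsto\varphi(\nu)=\frac{\erf(\nu/\sqrt2)}{\sqrt{\alpha+\frac2\pi e^{-\nu^2}}} .
\end{equation}
This is the recursion of Ref.~\cite{Amari}, which is also known from layered networks \cite{Domany}. At a fixed point the Jacobian has the eigenvalues $0$ and $\varphi'(\nu)$. The function $\varphi$ is odd, increasing and bounded, and $\varphi'(0)=(1+\pi\alpha/2)^{-1/2}<1$. For $\nu>0$,
\begin{equation}
 \frac{\varphi(\nu)^2}{\nu^2}-1=\frac{\hat\alpha(\nu)-\alpha}{\alpha+\frac2\pi e^{-\nu^2}},\qquad
 \hat\alpha(\nu)=\frac{\erf^2(\nu/\sqrt2)}{\nu^2}-\frac2\pi e^{-\nu^2}.
\end{equation}
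The positive fixed points thus solve $\hat\alpha(\nu)=\alpha$, and at these points $\varphi'-1$ has the sign of $\hat\alpha'$.

Let $\theta=(t^2+t'^2)/2$, with $t$ and $t'$ independent and uniform on $[0,1]$. Then $\hat\alpha=\frac2\pi(\E e^{-\nu^2\theta}-e^{-\nu^2})$, and
\begin{equation}
 \frac{d\hat\alpha}{d(\nu^2)}=\frac2\pi e^{-\nu^2}\Bigl[1-\E\,\theta e^{\nu^2(1-\theta)}\Bigr].
\end{equation}
The bracket decreases strictly from $2/3$ to $-\infty$. Hence $\hat\alpha$ rises from 0 to a unique maximum $\alpha_c$ and then falls to 0. The value is $\alpha_c\approx0.269$ \cite{During}.

For $\alpha>\alpha_c$ every orbit tends to $\nu=0$. For $\alpha<\alpha_c$ there are exactly two positive fixed points $\nu_-<\nu_+$, with $\varphi'(\nu_-)>1>\varphi'(\nu_+)$. Orbits starting above $\nu_-$ tend monotonically to $\nu_+$, and those starting in $[0,\nu_-)$ tend to 0. The separatrix is therefore the curve $m=\nu_-\sqrt R$, and $\Phi$ sends all of it to the unstable stationary state in one step. This is the exact zero-temperature form of the coincidence observed numerically in Ref.~\cite{KO}. The critical and stationary overlaps are
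\begin{equation}
 m_c=\sqrt\alpha\,\nu_-,\qquad m_\infty=\erf(\nu_+/\sqrt2).
\end{equation}
We have $m_c<1$, because $\alpha=\hat\alpha(\nu_-)<\nu_-^{-2}$.

We apply (\ref{eq:track}) with $\delta=\ln^{-3/4}N$ and $n=L-1$. The exceptional probability in Theorem~\ref{thm:main} is small enough for a union bound over all $p$ starting patterns, and the same is true of Hoeffding's bound for $|m_0-\bar m_0|>\delta$. This gives the storage capacity for complete sequences.

\begin{corollary}\label{cor:capacity}
Let $T=0$, and let the patterns form cycles of length $L$, where $1+\ln^2N\le L\le N^{1/3}/\ln^3N$. Use each pattern in turn as a cue, with independent errors such that the mean initial overlap is $\bar m_0\in[0,1]$. With probability tending to 1, the following holds simultaneously for all $p$ cues.
\begin{itemize}
\item[(i)] If $\alpha<\alpha_c$ and $\bar m_0>m_c$, then $\max_{s<L}|m_s-\bar m_s|\to0$. The $\bar m_s$ are bounded away from zero and converge to $m_\infty$. Thus the whole sequence is recalled.
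\item[(ii)] If $\alpha>\alpha_c$, or if $\alpha<\alpha_c$ and $\bar m_0<m_c$, then $\max_{s<L}|m_s-\bar m_s|\to0$ and $\bar m_s\to0$. Thus the sequence is lost.
\end{itemize}
If the patterns form a single cycle, the same holds for every segment of $L$ consecutive patterns.
\end{corollary}

\section{Conclusions}

We proved the macroscopic state equations of the sequential associative memory for binary patterns and for $N^{1/3}/\ln^3N$ steps. The theorem covers the overlap, the variance of the crosstalk noise, its Gaussian distribution and the absence of correlations between different times. It holds uniformly down to zero temperature. For the noiseless network, it shows that $\alpha_c\approx0.269$ is the exact capacity for the complete recall of sequences of this length.

Two facts make the long time scale accessible. The covariance recurrence of Kawamura and Okada damps correlations between different times at every loading rate, as (\ref{eq:decay}) shows. In addition, $n$ steps probe the patterns only through a projection with small diagonal entries, on which slightly smoothed binary patterns are dominated by Gaussian ones.

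The exponent $1/3$ comes from the method, and we do not claim that it is optimal. Lemma~\ref{lem:density} requires a smoothing of order $\sqrt{n/N}$. Removing it costs about $n^{3/2}N^{1/2}$ coin tosses, and this number must be small compared with $N$. In particular, we have not shown that the noiseless network recalls a single cycle of length $\alpha N$ to its end for every $\alpha<\alpha_c$. This remains open.

\appendix
\section{Concentration Estimates}
\label{ap:conc}

We prove Lemma~\ref{lem:conc}. Three standard facts are used for independent centered variables with bounded subgaussian norms \cite{Vershynin}. Here $c_0>0$ denotes a small constant.
\begin{itemize}
\item[(a)] A quadratic form with matrix $W$ deviates from its mean by more than $t$ with probability at most $2\exp[-c_0\min(t^2/\|W\|_F^2,\,t/\|W\|)]$. This is the Hanson--Wright inequality.
\item[(b)] An $n_1\times n_2$ matrix of such variables has norm at most $K(\sqrt{n_1}+\sqrt{n_2}+t)$ with probability at least $1-2e^{-t^2}$.
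\item[(c)] For a vector $y$ of such variables and a projection $\Pi$ of rank $r$, $\E\exp(c_0|\Pi y|^2)\le e^{r}$.
\end{itemize}
Each estimate below fails with probability at most $e^{-6B}$ if $K$ is large enough.

The projections $Q_{s-1}$, $P_s$ and $\Pi_s$ have rank at most $3k$. They are determined before $g_s$, $g'_s$ and $x^\circ_{s+1}$, respectively. We apply (c) conditionally at each time, multiply the bounds, and use Markov's inequality and $nk\le2B$. This gives
\[
 \sum_s\bigl(|Q_{s-1}g_s|^2+|P_sg'_s|^2+N|\omega_s|^2+N\omega_s'^2\bigr)\le KB .
\]
For the last term we used that $N\omega'_s$ is conditionally a sum of $N$ independent centered subgaussian variables. Given $x_0$, the variables $\sqrt NA\eps_\mu\cdot x_0$ with $\mu\in M_0\setminus\{0\}$ are independent, centered and subgaussian, so (c) also bounds the sum of their squares by $KB$.

Put $\Gamma^\circ=[g_s]/\sqrt N$ and $Z^\circ=[A\eps_\mu,\,g'_s/\sqrt N]$. Each of these matrices has independent entries, and by (b) each has norm at most $K$. Since $\sqrt n\,\eta^2\le\delta$, the estimate above gives
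\begin{equation}
 \|\Gamma-\Gamma^\circ\|_F+\|Z-Z^\circ\|_F\le K\delta .
\end{equation}
This proves (G3). It also shows that it suffices to prove (G1) and (G2) for $\Gamma^\circ$ and $Z^\circ$.

For a fixed matrix $W$ with $\|W\|_F=1$, the quantities $\tr(W^T\Gamma^{\circ T}S^j\Gamma^\circ)$ and $\tr(W^TZ^{\circ T}Z^\circ)$ are quadratic forms in the unnormalized entries. Their matrices have Frobenius norm at most $K/\sqrt N$ and operator norm at most $1/N$. By (a), a deviation $t\delta$ with $t\ge1$ has probability at most $2e^{-c_0tB}$.

We take union bounds over $j$ and over $1/4$-nets of three families of $W$: all $(n+1)\times(n+1)$ matrices, the matrices supported on the columns of the patterns $0,\dots,n$, and the matrices $yy^T$ with $|y|=1$. Each net has at most $e^{KB}$ points. The mean of $\Gamma^{\circ T}S^j\Gamma^\circ$ is $\alpha I$ for $j=0$. It is zero for $1\le j\le n$, because $\tr S^j=0$. The mean of $Z^{\circ T}Z^\circ$ is diagonal with entries $1$ or $1+\eta^2$, and the entries for the patterns $0,\dots,n$ are 1. This proves the bounds on the Gram matrices in (G1) and (G2).

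The variable $N\|\Gamma^\circ_M\|_F^2$ is chi-square with at most $2k(n+1)\le KB$ degrees of freedom, and there are at most $e^B$ sets $M$. This completes (G1). For (G2) we apply (b) to $Z^\circ_{\mathcal I}$ with $|\mathcal I|=\lfloor4\sqrt\delta N\rfloor$ and $t^2=|\mathcal I|\ln(eN/|\mathcal I|)+7B$. A union bound gives $\|Z^\circ_{\mathcal I}\|\le K\delta^{1/4}\sqrt{\ln(1/\delta)}\le K\delta^{1/5}$.

The distance $d(g'_s,1)$ is the $L^1$ distance between two distribution functions, so its mean is at most $K/\sqrt N$. It is an $N^{-1/2}$-Lipschitz function of $g'_s$, and Gaussian concentration gives (G4).

Finally, given $\mathcal F_s$, the events counted in (G5) at time $s$ are independent, and each has probability at most $Kw$. Their total number $\mathcal N$ therefore satisfies $\E e^{7\mathcal N}\le e^{KnNw}\le e^{B}$ by (\ref{eq:par}). Markov's inequality gives (G5).

\section{Multiple Fourier Integral}
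\label{ap:density}

We prove Lemma~\ref{lem:density}, with notation that is independent of the rest of the paper. Identify the range of $\Pi$ with $\mathbb R^r$, and let $w_e\in\mathbb R^r$ be the image of the $e$th coordinate vector. Then
\[
 \sum_ew_ew_e^T=I,\qquad \ell_e:=|w_e|^2\le\ell,\qquad \sum_e\ell_e=r .
\]
We discard the indices with $\ell_e=0$. The projected vector is $\sum_e\xi_ew_e+\eta g$, with independent signs $\xi_e$ and a standard Gaussian vector $g$. Let $f$ be its density.

Fix a point $x$, and put $a=x/(1+\eta^2)$, $a_e=w_e\cdot a$ and $c_e=\cosh a_e$. Tilting the distribution by $a$ gives
\begin{equation}
 f(x)=e^{-a\cdot x+\eta^2|a|^2/2}\Bigl(\prod_ec_e\Bigr)f_a(x)
 =e^{-\frac{|x|^2}{2(1+\eta^2)}}\Bigl(\prod_ec_ee^{-a_e^2/2}\Bigr)f_a(x),
 \label{eq:tilt}
\end{equation}
where $f_a$ is the tilted density. Its characteristic function at $t$ has modulus $\prod_ee^{-\eta^2t_e^2/2}|\cosh(a_e+it_e)|/c_e$, with $t_e=w_e\cdot t$. Since $|\cosh(a_e+it_e)|^2=c_e^2-\sin^2t_e$, Fourier inversion yields
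\begin{equation}
 f_a(x)\le\int\frac{dt}{(2\pi)^r}\prod_e\phi_e\Bigl(\frac{w_e\cdot t}{\sqrt{\ell_e}}\Bigr)^{\ell_e},\qquad
 \phi_e(u)=\exp\Bigl[-\frac{\sin^2(\sqrt{\ell_e}\,u)}{2\ell_ec_e^2}-\frac{\eta^2u^2}2\Bigr].
\end{equation}

We use the geometric Brascamp--Lieb inequality \cite{Ball}. It states that, if unit vectors $\theta_e$ satisfy $\sum_e\ell_e\theta_e\theta_e^T=I$, then
\[
 \int\prod_e\phi_e(\theta_e\cdot t)^{\ell_e}\,dt\le\prod_e\Bigl(\int\phi_e\Bigr)^{\ell_e}
\]
for nonnegative integrable $\phi_e$. It remains to estimate the single integrals.

On $|\sqrt{\ell_e}u|\le\pi/4$ we substitute $v=\sin(\sqrt{\ell_e}u)/\sqrt{\ell_e}$. Then $|u|\ge|v|$ and $du=(1-\ell_ev^2)^{-1/2}dv\le(1+\ell v^2)\,dv$. This region contributes at most
\[
 \int e^{-(1+\eta^2)v^2/(2c_e^2)}(1+\ell v^2)\,dv\le\sqrt{\frac{2\pi}{1+\eta^2}}\,\bigl(c_e+\ell c_e^3\bigr).
\]
Outside this region we keep only the factor $e^{-\eta^2u^2/2}$. By the assumption on $\eta$, the contribution is at most
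\[
 \frac{\sqrt{2\pi}}\eta\,e^{-\pi^2\eta^2/(32\ell)}\le\sqrt{2\pi}\,\ell^{3/2}\le\sqrt{\frac{2\pi}{1+\eta^2}}\,\ell .
\]
Hence $\int\phi_e\le\sqrt{2\pi/(1+\eta^2)}\,c_e^3(1+2\ell)$. Inserting this in (\ref{eq:tilt}), we find that the ratio of $f(x)$ to the Gaussian density is at most
\begin{equation}
 e^{2\ell r}\prod_e\exp\Bigl[3\ell_e\ln c_e-\Bigl(\frac{a_e^2}2-\ln c_e\Bigr)\Bigr].
 \label{eq:ratio}
\end{equation}

The function $u^2/2-\ln\cosh u$ is positive for $u\ne0$. It behaves as $u^4/12$ near zero and as $u^2/2$ at infinity. It is therefore at least $c_0(\ln\cosh u)^2$ for an absolute constant $c_0>0$. Each exponent in the product (\ref{eq:ratio}) is then at most
\[
 3\ell_e\ln c_e-c_0\ln^2c_e\le\frac{9\ell_e^2}{4c_0},
\]
whatever the point $x$. Since $\sum_e\ell_e^2\le\ell r$, the lemma follows.

\end{document}
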